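\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\gH}{\mathfrak{H}}
\newcommand{\gt}{\mathfrak{t}}
\newcommand{\gw}{\mathfrak{w}}
\newcommand{\Lie}{\mathfrak{g}}
\newcommand{\gsl}{\mathfrak{sl}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\dom}[1]{\mathrm{dom}(#1)}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\be}{\begin{equation}}
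\newcommand{\ee}{\end{equation}}

\numberwithin{equation}{section}

\begin{document}

\title[Deficiency indices and positive coefficients]{Deficiency indices of ordinary differential\\ operators with positive coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We find all possible deficiency indices of symmetric differential expressions of order $2n\ge4$ with nonnegative coefficients on a half-line. Every value from $n$ to $2n$ occurs, and if the leading coefficient is $1$, then the values are exactly $n,\dots,2n-1$. This proves McLeod's conjecture and settles the fourth order case of Everitt's limit-point problem in the negative. We also show that $y^{(4)}-(py')'+qy$ with $p,q\ge0$ is in the limit-point case if $p=O(x^{5/2})$, and that the exponent $5/2$ is optimal. The examples are built from point interactions, which are treated as measure coefficients and then replaced by analytic ones.
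\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper is concerned with the minimal operator generated in $L^2(\R_+)$, $\R_+=[0,\infty)$, by the differential expression
\be\label{eq:tau}
\tau y=\sum_{k=0}^n(-1)^k\big(p_k\,y^{(k)}\big)^{(k)},
\ee
whose coefficients are smooth and satisfy
\be\label{eq:pos}
p_n>0,\qquad p_0,\dots,p_{n-1}\ge0.
\ee
Its two deficiency indices coincide. Their common value $d(\tau)$ is the number of linearly independent square integrable solutions of $\tau y=-y$, and $n\le d(\tau)\le2n$. One speaks of the \emph{limit-point case} if $d(\tau)=n$, so that no boundary condition is needed at infinity, and of the \emph{limit-circle case} if $d(\tau)=2n$. We ask which values of $d(\tau)$ are compatible with \eqref{eq:pos}.

The question is an old one; see the books \cite{krz}, \cite{nai} and the surveys \cite{ev77}, \cite{zs}. Glazman \cite{gl} showed that all values between $n$ and $2n$ occur if no sign conditions are imposed. For $n=1$, on the other hand, \eqref{eq:pos} forces the limit-point case by a theorem of Weyl \cite{we}. Everitt raised the problem of whether the same is true for every $n$. The fourth order case received particular attention, and in particular the expression
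\be\label{eq:four}
\tau y=y^{(4)}-(py')'+qy,\qquad p,q\ge0.
\ee
Everitt \cite{ev68} proved that \eqref{eq:four} is in the limit-point case for every $q\ge0$ if $p=O(x^2)$. Further sufficient conditions can be found in \cite{dev}, \cite{ev69}, \cite{hin}.

The first counterexample is due to Kauffman \cite{kau}. It has order six and is of the form $-(x^ay''')'''+cx^{a-6}y$ on $[1,\infty)$. The conjecture which goes under McLeod's name (see \cite{pw}, \cite{sch}) asserts that all the values $n\le d\le2n-1$ occur under \eqref{eq:pos}. The best result known to us is that of Schultze \cite{sch}, who realized
\be\label{eq:sch}
d=n+2k,\qquad 0\le k<n/2.
\ee
This leaves out every case in which $d-n$ is odd, and for $n=2$ it gives only the limit-point case. As far as we know, no fourth order expression satisfying \eqref{eq:pos} has been shown to have $d(\tau)>2$.

We shall give a complete answer. For every $n\ge2$, the set of values of $d(\tau)$ under \eqref{eq:pos} is
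\be\label{eq:answer}
\begin{cases}
\{n,n+1,\dots,2n\}, & \text{if $p_n$ is unrestricted},\\
\{n,n+1,\dots,2n-1\}, & \text{if $p_n\equiv1$}.
\end{cases}
\ee
Thus McLeod's conjecture holds already for $p_n\equiv1$. If $p_n$ is allowed to grow very fast, then even the limit-circle case is possible.

Our starting point is an idea of Eckhardt, Kostenko, Malamud and Teschl \cite{ekmt}. Building on \cite{et}, they regard a $\delta'$-interaction as the singular part of a measure coefficient in the differential expression, instead of as an interface condition. Point interactions and smooth coefficients then belong to one class, and weak-$*$ approximation leads from the former to the latter \cite[Section~6]{ekmt}. That paper deals with second order operators only. The idea suits our problem because \eqref{eq:pos} makes sense for measures and survives smoothing. We may therefore design solutions with the help of point interactions of the correct sign, where computations are explicit, and pass to smooth coefficients afterwards. For second order operators, nontrivial deficiency indices were produced by means of point interactions in \cite{ss}, \cite{km}.

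Section~\ref{sec:def} contains the definitions and two ways of counting solutions. In Section~\ref{sec:approx} we show that nonnegative measure coefficients can be replaced by positive entire functions without changing the number of square integrable solutions (Theorem~\ref{th:approx}). Section~\ref{sec:four} is devoted to \eqref{eq:four}. For every $\alpha>5/2$ there is an example with $d(\tau)=3$ and $p=O(x^\alpha)$ (Theorem~\ref{th:three}), while $p=O(x^{5/2})$ implies the limit-point case (Theorem~\ref{th:lp}). In Section~\ref{sec:aux} we use point interactions to construct equations with coefficients of alternating signs and a prescribed number of square integrable solutions. They serve as factors of the expressions in Section~\ref{sec:range}, which realize all values in \eqref{eq:answer} (Theorem~\ref{th:main}). Finally, in Section~\ref{sec:nolc} we exclude the limit-circle case for a class of leading coefficients which contains constants, powers and exponentials (Theorem~\ref{th:nolc}).

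\section{Operators with positive coefficients}\label{sec:def}

In this section we fix the notation and collect some general facts. Our standing assumption on \eqref{eq:tau} is the following.

\begin{hypothesis}\label{hyp}
The functions $p_0,\dots,p_n$ belong to $C^\infty(\R_+)$ and satisfy \eqref{eq:pos}.
\end{hypothesis}

Let $\rH_{\min}$ be the closure in $L^2=L^2(\R_+)$ of $\tau$ restricted to $C_c^\infty(0,\infty)$. Its adjoint is the maximal operator, and $n\le d(\tau)\le2n$; see \cite{nai}. Bounded perturbations do not change deficiency indices, so $d(\tau+1)=d(\tau)$. If $p_0\ge1$, then $\rH_{\min}\ge1$, so that zero is a point of regular type and
\be\label{eq:count}
d(\tau)=\dim\{y\in L^2:\ \tau y=0\}.
\ee

We write $E_{ij}$ for the matrix units and $N=\sum_iE_{i,i+1}$ for the shift matrix; their size will be clear from the context. Given a function $y$, put $Y=(y,y',\dots,y^{(n-1)})^\top$ and define the vector $Z=(Z_1,\dots,Z_n)^\top$ of quasi-derivatives by $Z_n=p_ny^{(n)}$ and $Z_k=p_ky^{(k)}-Z_{k+1}'$ for $k<n$. Then $\tau y=0$ is equivalent to
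\be\label{eq:ham}
Y'=NY+p_n^{-1}E_{nn}Z,\qquad Z'=QY-N^\top Z,\qquad Q=\diag(p_0,\dots,p_{n-1}).
\ee
For a smooth real-valued $y$, the function $F_y=Y^\top Z$ satisfies
\be\label{eq:flux}
F_y'=\sum_{k=0}^np_k\big(y^{(k)}\big)^2-y\,\tau y.
\ee
In particular, $F_y$ is nondecreasing if $\tau y=0$. We shall also use the quadratic form
\be
\gt[f]=\sum_{k=0}^n\int_0^\infty p_k|f^{(k)}|^2dx,\qquad
\gH=\{f\in W^{n,2}_{\loc}(\R_+)\cap L^2:\ \gt[f]<\infty\}.
\ee
With the norm $(\gt[f]+\|f\|^2)^{1/2}$, the space $\gH$ is a Hilbert space which is continuously mapped into $W^{n,2}(0,X)$ by restriction, for every $X>0$.

\begin{lemma}\label{lem:count}
\begin{itemize}
\item[(i)] If $p_0\ge1$, then $\tau y=0$ has at least $n$ linearly independent solutions in $\gH$.
\item[(ii)] If $\tau y=0$ has a real solution $y\in L^2$ with $F_y(0)>0$, then $d(\tau)>n$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Here $\gt$ defines an equivalent norm on $\gH$, and the $\gt$-orthogonal complement of $C_c^\infty(0,\infty)$ consists of solutions of $\tau y=0$. The map $f\mapsto(f(0),\dots,f^{(n-1)}(0))$ from $\gH$ onto $\C^n$ is continuous and vanishes on $C_c^\infty(0,\infty)$. Hence the complement has dimension at least $n$.

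(ii) Suppose that $d(\tau)=n$, so that $\dom{\rH_{\min}}$ has codimension $2n$ in $\dom{\rH_{\min}^*}$. The boundary values $(Y(0),Z(0))$ map $\dom{\rH_{\min}^*}$ onto $\C^{2n}$ and vanish on $\dom{\rH_{\min}}$. Hence their kernel is $\dom{\rH_{\min}}$. In particular, a smooth real function $f$ which vanishes near $0$ and equals $y$ on $[1,\infty)$ belongs to $\dom{\rH_{\min}}$. A sequence in $C_c^\infty(0,\infty)$ which converges to $f$ in the graph norm also converges in $\gH$, and so $(\tau f,f)=\gt[f]$. By \eqref{eq:flux}, this means that $F_y(x)\to0$ as $x\to\infty$. This contradicts $F_y(x)\ge F_y(0)>0$.
\end{proof}

\section{Point interactions and analytic coefficients}\label{sec:approx}

We call a measure on $\R_+$ \emph{admissible} if it has the form
\be
d\mu(x)=f(x)\,dx+\sum_l\beta_l\,\delta(x-x_l),
\ee
where $f\ge0$ is measurable and locally bounded, $\beta_l\ge0$, and the points $x_l$ have no finite accumulation point. Consider the system
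\be\label{eq:sys}
dU=A(x)U\,dx+\sum_iB_iU\,d\mu_i(x).
\ee
Here $A$ is a continuous real matrix function, the $B_i$ are finitely many constant real matrices, and the measures $\mu_i$ are admissible. We assume that
\be\label{eq:nil}
J(x)^2=0\quad\text{for all }x,\qquad\text{where}\quad J(x)=\sum_i\mu_i(\{x\})B_i.
\ee
Solutions are taken to be left-continuous. They satisfy an ordinary linear system between the atoms, and at an atom
\be
U(x+)=(I+J(x))U(x)=e^{J(x)}U(x).
\ee
Let $\Phi$ be the fundamental matrix with $\Phi(0)=I$.

\begin{example}\label{ex:ham}
The system \eqref{eq:ham} has the form \eqref{eq:sys} with $U=(Y,Z)$ and
\[
d\mu_k=p_k\,dx,\qquad B_k=\begin{pmatrix}0&0\\E_{k+1,k+1}&0\end{pmatrix},\qquad 0\le k<n.
\]
Since $B_kB_l=0$, condition \eqref{eq:nil} holds for arbitrary admissible measures in place of $p_k\,dx$. An atom of $\mu_0$ is a $\delta$-interaction. For $n\ge2$, an atom of $\mu_1$ of mass $\beta$ adds the term $\beta(\,\cdot\,,\delta')\delta'$ to $\tau$.
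\end{example}

The next result is modelled on \cite[Theorem~6.1]{ekmt}, which concerns a bounded interval. Since we have to control solutions at infinity, the quality of the approximation must improve from one interval to the next.

\begin{theorem}\label{th:approx}
Let $\eps\in(0,1)$. There are entire functions $f_i$, real and strictly positive on $\R_+$, such that the system
\be\label{eq:smooth}
U'=\Big(A+\sum_if_iB_i\Big)U
\ee
has a real fundamental matrix $\tilde\Phi$ with
\be
\|\tilde\Phi(0)-I\|<\eps,\qquad \tilde\Phi-\Phi\in L^2.
\ee
If $d\mu_i\le g\,dx$ for some $i$ and a continuous function $g$, then one can achieve $f_i\le g+1$ on $\R_+$.
\end{theorem}

\begin{proof}
For $l=0,1,\dots$ put $\eps_l=2^{-l-2}\eps\,(1+\|\Phi\|_{L^2(0,l+1)})^{-1}$. Let $T_l$ be the fundamental matrix of \eqref{eq:smooth} with $T_l(l)=I$, and set $R_l=\Phi(l)^{-1}T_l(l+1)^{-1}\Phi(l+1)$. We first choose the $f_i$ such that
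\be\label{eq:close}
\|T_l(\cdot)\Phi(l)-\Phi\|_{L^2(l,l+1)}<\eps_l,\qquad\|R_l-I\|<\eps_l\qquad\text{for all }l.
\ee
Replace each of the finitely many atoms $\beta\delta(x-\xi)$ with $\xi\in[l,l+1)$ by the density $\beta/h$ on $(\xi,\xi+h)$. After rescaling this interval to $(0,1)$, the system there reads $U'=(J(\xi)+O(h))U$. Hence, as $h\to0$, its fundamental matrix stays bounded, and the transfer matrix across $(\xi,\xi+h)$ tends to $e^{J(\xi)}$. It follows that \eqref{eq:close} holds if $h=h_l$ is small.

The inequalities \eqref{eq:close} with index $l$ persist under small perturbations of the $f_i$ in $L^1(l,l+1)$. We may thus take the $f_i$ continuous and strictly positive on $\R_+$, with $f_i\le g+\frac12$ in the case of the last claim. By Carleman's theorem \cite{car}, for continuous functions $f$ and $\eta>0$ on $\R$ there is an entire function which differs from $f$ by less than $\eta$ everywhere on $\R$. It can be taken real on $\R$ if $f$ is real. Hence the $f_i$ can be made entire as well.

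Since $\sum_{j\ge l}\eps_j\le2\eps_l<\frac12$, the products $C_l=R_lR_{l+1}\cdots$ converge, and $\|C_l-I\|\le e^{2\eps_l}-1<4\eps_l\le\eps$. Put $\tilde\Phi=T_l(\cdot)\Phi(l)C_l$ on $[l,l+1]$. The pieces match, because $T_l(l+1)\Phi(l)C_l=\Phi(l+1)C_{l+1}$. Thus $\tilde\Phi$ is a fundamental matrix of \eqref{eq:smooth} with $\tilde\Phi(0)=C_0$, and
\[
\|\tilde\Phi-\Phi\|_{L^2(l,l+1)}\le2\eps_l+4\eps_l\|\Phi\|_{L^2(l,l+1)}\le2^{-l}.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:approx}
With these $f_i$, the systems \eqref{eq:sys} and \eqref{eq:smooth} have the same number of linearly independent solutions whose first component lies in $L^2$.
\end{corollary}

\section{Fourth order expressions}\label{sec:four}

In this section $\tau$ is given by \eqref{eq:four}. With $z=Z_1$, the equation $\tau y=0$ and the function $F_y$ take the form
\be\label{eq:sys4}
y'''=py'-z,\qquad z'=qy,\qquad F_y=y'y''+yz.
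\ee

\subsection{Expressions with deficiency index three}

We first let $q$ be a sum of $\delta$-interactions. Then $z$ is piecewise constant, and its jumps must have the sign of $y$. The following lemma describes one arch of the solution. After a short rise, a large $p$ keeps the solution almost constant on a long interval. Then $p$ is switched off and the solution returns to zero.

\begin{lemma}\label{lem:arch}
Let $\Lambda\ge5$, $\eta\in(0,1]$ and $\gamma\in[0,1]$. There are a piecewise continuous function $\hat p$ on $\R_+$ with $0\le\hat p\le2\Lambda$ and a point $T\in(\Lambda,\Lambda+5)$ such that the solution of
\[
u'''=\hat pu'-1,\qquad u(0)=\eta,\quad u'(0)=1,\quad u''(0)=\gamma,
\]
satisfies $0<u\le10$ on $[0,T)$, $u(T)=0$, and
\be\label{eq:end}
1<-u'(T)<13,\qquad 0<-u''(T)<5.
\ee
\end{lemma}

\begin{proof}
Put $s=1/\Lambda$ and
\[
v(x)=\begin{cases}
1+\gamma(x-x^2/2),&0\le x\le1,\\
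s+(1+\gamma/2-s)\cos^2\big(\pi(x-1)/8\big),&1\le x\le5,\\
s,&5\le x\le\Lambda.
\end{cases}
\]
Then $v\in C^1$, $s\le v\le3/2$ and $|v''|\le1$. Define $\hat p=(1+v'')/v$ on $[0,\Lambda]$ and $\hat p=0$ on $(\Lambda,\infty)$. Then $0\le\hat p\le2\Lambda$ and $u'=v$ on $[0,\Lambda]$, so that $H=u(\Lambda)\in[1,19/2]$. For $t\ge0$ we have
\[
u(\Lambda+t)=H+st-t^3/6\le10.
\]
This cubic has exactly one positive zero $t_*$, and $6^{1/3}\le t_*<5$. At $T=\Lambda+t_*$ we have $-u'=t_*^2/2-s$ and $-u''=t_*$, which gives \eqref{eq:end}.
\end{proof}

\begin{theorem}\label{th:three}
For every $\alpha>5/2$ there are entire functions $p$ and $q$, strictly positive on $\R_+$, such that $p(x)=O(x^\alpha)$ as $x\to+\infty$ and the expression \eqref{eq:four} has $d(\tau)=3$.
\end{theorem}

\begin{proof}
Since $2\alpha-2>3$, we can fix $R>20$ with $R^3\le(R/20)^{2\alpha-2}$. Set
\[
\ell_k=R^{-k},\qquad L_k=5(R/20)^{2k},\qquad\Lambda_k=L_k/\ell_k\ge5.
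\]
We construct points $0=x_0<x_1<\cdots$, a function $p\ge0$, numbers $\beta_k>0$, and a solution of \eqref{eq:sys4} with $q=\sum_{k\ge1}\beta_k\delta(x-x_k)$ such that
\be\label{eq:state}
y(x_k)=\sigma_k\ell_k\eta_k,\quad y'(x_k)=\sigma_k,\quad y''(x_k)=\frac{\sigma_k\gamma_k}{\ell_k},\quad z(x_k+)=\frac{\sigma_k}{\ell_k^2},
\ee
where $0<|\sigma_k|\le13^k$, $\eta_k\in(0,1]$ and $\gamma_k\in[0,1]$. We start with $\sigma_0=\eta_0=1$ and $\gamma_0=0$, so that $F_y(0)=1$.

Suppose that \eqref{eq:state} holds for some $k$. Let $\hat p$, $u$, $T$ be given by Lemma~\ref{lem:arch} for the parameters $\Lambda_k$, $\eta_k$, $\gamma_k$. Choose $T'\in(T,\Lambda_k+5)$ so close to $T$ that $-1/R\le u<0$ on $(T,T']$ and \eqref{eq:end} still holds at $T'$. Put $x_{k+1}=x_k+\ell_kT'$, and on $(x_k,x_{k+1}]$ define
\[
y(x)=\sigma_k\ell_k\,u\Big(\frac{x-x_k}{\ell_k}\Big),\qquad p(x)=\frac1{\ell_k^2}\,\hat p\Big(\frac{x-x_k}{\ell_k}\Big),\qquad z(x)=\frac{\sigma_k}{\ell_k^2}.
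\]
Then $y'''=py'-z$. The first three relations in \eqref{eq:state} hold at $x_{k+1}$ with
\[
\sigma_{k+1}=\sigma_ku'(T'),\qquad\eta_{k+1}=\frac{R\,u(T')}{u'(T')},\qquad\gamma_{k+1}=\frac{u''(T')}{R\,u'(T')},
\]
and these numbers lie in the required ranges by \eqref{eq:end}. Since $\sigma_k$ and $\sigma_{k+1}$ have opposite signs, the number $\sigma_{k+1}\ell_{k+1}^{-2}-\sigma_k\ell_k^{-2}$ has the sign of $\sigma_{k+1}$, and so does $y(x_{k+1})$. It therefore equals $\beta_{k+1}y(x_{k+1})$ for some $\beta_{k+1}>0$. A $\delta$-interaction of this strength at $x_{k+1}$ gives the last relation in \eqref{eq:state}.

We have $L_k\le x_{k+1}-x_k\le2L_k$. Hence $x_k\to\infty$ and
\[
\int_{x_k}^{x_{k+1}}y^2dx\le2L_k\,(10\cdot13^k\ell_k)^2=1000\,(13/20)^{2k},
\]
so that $y\in L^2$. On $(x_k,x_{k+1})$ the choice of $R$ gives $p\le2L_kR^{3k}\le2L_k^\alpha$. Moreover, $L_k\le R^2L_{k-1}\le R^2x_k$ for $k\ge1$. Therefore $p(x)\le C(1+x)^\alpha$.

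Now apply Theorem~\ref{th:approx}, with a small $\eps$, to this system (see Example~\ref{ex:ham}). We obtain positive entire coefficients with $p=O(x^\alpha)$, and a real solution $\tilde y\in L^2$ whose initial data are so close to those of $y$ that $F_{\tilde y}(0)>0$. Lemma~\ref{lem:count}~(ii) gives $d(\tau)\ge3$. The bound $d(\tau)\le3$ is contained in Theorem~\ref{th:nolc}, whose proof does not use the present section.
\end{proof}

\subsection{A sharp limit-point criterion}

The exponent in Theorem~\ref{th:three} cannot be lowered to $5/2$.

\begin{theorem}\label{th:lp}
Let $p,q\in C^\infty(\R_+)$ be nonnegative. If $p(x)=O(x^{5/2})$ as $x\to\infty$, then the expression \eqref{eq:four} is in the limit-point case.
\end{theorem}

The proof rests on a pointwise lower bound which holds without any growth restriction.

\begin{lemma}\label{lem:slope}
Let $p\ge0$ and $q\ge1$, and let $y\in L^2$ be a nontrivial real solution of $\tau y=0$ with $y(0)=y'(0)=0$. Then there is $c>0$ such that
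\be\label{eq:lower}
|y'(x)|^3+|y(x)|F_y(x)\ge c\qquad\text{for all large }x.
\ee
\end{lemma}

\begin{proof}
Write $F=F_y$. By \eqref{eq:flux},
\be\label{eq:F}
F(x)=\int_0^x\big((y'')^2+p(y')^2+qy^2\big)dt>0,\qquad x>0.
\ee
In view of the formula for $F$ in \eqref{eq:sys4}, all positive zeros of $y$ are simple.

First let $a>0$ be a point with $y(a)=H>0$, $y'(a)=0$ and $y''(a)\le0$. Then $z(a)=F(a)/H>0$ and $y'''(a)=-z(a)$, so $y'<0$ immediately to the right of $a$. As long as $y>0$ and $y'\le0$, the system \eqref{eq:sys4} gives $z\ge z(a)$ and $y'''\le-z(a)$. Hence $y$ is decreasing and concave until it vanishes at some finite point $b$. On $[a,b]$ the function $v=-y'$ satisfies $v(a)=0$, $v'\ge0$ and $v''\ge z(a)$. Multiplying the last inequality by $v'$ and integrating, we get $(v')^2\ge2z(a)v$. Thus $(v^{3/2})'\ge\frac32\sqrt{2z(a)}\,v$, and another integration yields
\be\label{eq:down}
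|y'(x)|^3\ge\frac92\,HF(a)\Big(1-\frac{y(x)}H\Big)^2,\qquad x\in[a,b].
\ee
Since $y(0)=0$ and $y\in L^2$, the function $|y|$ has a positive local maximum. Applying the above to $\pm y$, we see that $y$ has a positive zero.

Now let $\xi$ be any positive zero, say with $\sigma=y'(\xi)>0$. As $y\in L^2$, the derivative $y'$ has a first zero $a>\xi$, and $y''(a)\le0$. For $x\in[\xi,a]$, the Cauchy--Schwarz inequality and \eqref{eq:F} give
\be\label{eq:up}
\sigma^{3/2}\le y'(x)^{3/2}+\frac32\int_\xi^x|y''|\sqrt{y'}\,dt\le y'(x)^{3/2}+\frac32\sqrt{y(x)F(x)}.
\ee
Hence $|y'|^3+|y|F\ge\frac29\sigma^3$ on $[\xi,a]$. Taking $x=a$ in \eqref{eq:up}, we also get $HF(a)\ge\frac49\sigma^3$, where $H=y(a)$.

Let $b$ be the next zero of $y$, and let $x\in[a,b]$. If $y(x)\ge H/2$, then $y(x)F(x)\ge\frac29\sigma^3$. Otherwise $|y'(x)|^3\ge\frac12\sigma^3$ by \eqref{eq:down}. Thus $|y'|^3+|y|F\ge\frac29\sigma^3$ on all of $[\xi,b]$. Finally, \eqref{eq:down} at $x=b$ gives $|y'(b)|^3\ge2\sigma^3$, so $|y'|$ increases from each zero to the next. Successive zeros tend to infinity because they are simple, and \eqref{eq:lower} follows.
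\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lp}]
We may assume that $q\ge1$. If $d(\tau)\ge3$, then by \eqref{eq:count} there is a solution $y$ as in Lemma~\ref{lem:slope}. Fix a smooth function $\chi$ with $0\le\chi\le1$, $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. For $X\ge1$ put $\varphi(x)=\chi(x/X)^4$. Multiplying $\tau y=0$ by $\varphi y$ and integrating by parts, we obtain
\[
\int_0^\infty\varphi\big((y'')^2+p(y')^2+qy^2\big)dx=\int_X^{2X}\Big(\frac12\varphi^{(4)}y^2-2\varphi''yy''-p\varphi'yy'\Big)dx.
\]
Here $|\varphi'|\le CX^{-1}\sqrt\varphi$, $|\varphi''|\le CX^{-2}\sqrt\varphi$ and $|\varphi^{(4)}|\le CX^{-4}$. Absorbing the terms with $y'$ and $y''$ into the left-hand side, we find
\[
F_y(X)\le C\Big(X^{-4}+X^{-2}\max_{[X,2X]}p\Big)\|y\|^2\le C'X^{1/2}.
\]
Consequently,
\[
\int_X^{2X}(y')^2dx\le C\int_X^{2X}\big(y^2+(y'')^2\big)dx=O(X^{1/2}).
\]
Let $c$ be the constant in \eqref{eq:lower}. For large $X$ we thus have $|y'|^3\le c/2$ on a subset of $[X,2X]$ of measure at least $X/2$. On this set $|y|\ge c/(2F_y(2X))\ge c'X^{-1/2}$. Hence $\int_X^{2X}y^2dx\ge(c')^2/2$ for all large $X$, which contradicts $y\in L^2$.
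\end{proof}

\begin{remark}
For $p=O(x^2)$, Theorem~\ref{th:lp} is due to Everitt \cite{ev68}. The cut-off argument above is standard and suffices in that case. The additional factor $x^{1/2}$ comes from Lemma~\ref{lem:slope}.
\end{remark}

\section{Equations with alternating coefficients}\label{sec:aux}

We now consider the nonsymmetric expression
\be\label{eq:D}
Dy=\sum_{j=0}^m(-1)^{m-j}b_jy^{(j)},\qquad b_m=1,\quad b_0,\dots,b_{m-1}>0,
\ee
with $b_j\in C^\infty(\R_+)$. For $U=(y,\dots,y^{(m-1)})^\top$ and $d\mu_i=b_{i-1}dx$, the equation $Dy=0$ becomes
\be\label{eq:comp}
dU=NU\,dx+\sum_{i=1}^m(-1)^{m-i}E_{mi}U\,d\mu_i.
\ee
Let us instead allow arbitrary admissible measures $\mu_1,\dots,\mu_{m-1}$ and take $\mu_m=0$. Then \eqref{eq:nil} holds and $\det\Phi=1$. Denote by $\Gamma$ the set of all transfer matrices $\Phi(L)$, $L>0$, which arise in this way. Placing intervals next to each other, we see that $\Gamma$ is a subsemigroup of $\SL_m(\R)$.

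\begin{lemma}\label{lem:dense}
If $m\ge2$, then $\Gamma$ is dense in $\SL_m(\R)$.
\end{lemma}

\begin{proof}
We use the Lie saturation method of control theory (cf.\ \cite{jk}). By the Lie product formula,
\[
\gw=\{X\in\gsl_m(\R):\ e^{tX}\in\overline\Gamma\ \text{for all }t>0\}
\]
is a convex cone. An interval without interactions shows that $N\in\gw$. A single point interaction on an interval whose length tends to zero shows that $(-1)^{m-i}E_{mi}\in\gw$ for $i<m$. The set $G=\{M\in\overline\Gamma:M^{-1}\in\overline\Gamma\}$ is a closed subgroup with Lie algebra $\Lie=\gw\cap(-\gw)$, and conjugation by elements of $G$ preserves $\gw$. As $\SL_m(\R)$ is connected, it is enough to prove that $\Lie=\gsl_m(\R)$.

Let $r=\lfloor m/2\rfloor$. The companion matrix of the polynomial $s^{m-2r}\prod_{l=1}^r(s^2+l^2)$ has the form
\be\label{eq:Omega}
\Omega=N-\sum_{m-i\ \mathrm{odd}}c_iE_{mi},\qquad c_i\ge0,\quad c_{m-1}>0.
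\ee
Its eigenvalues are simple and lie in $\mathrm{i}\Z$, so $e^{2\pi\Omega}=I$. The matrices $N$ and $-c_iE_{mi}$ in \eqref{eq:Omega} belong to $\gw$. Hence $\Omega\in\gw$, and by periodicity $-\Omega\in\gw$. Adding to $-\Omega$ all of these matrices but one, we see that the negative of each of them lies in $\gw$. In particular, $N$ and $E_{m,m-1}$ belong to $\Lie$. Next,
\be\label{eq:bracket}
K:=[N,E_{m,m-1}]=E_{m-1,m-1}-E_{mm},\qquad [K,N]+[K,[K,N]]=6E_{m-1,m}.
\ee
Thus $E_{m-1,m}\in\Lie$, and $G$ contains
\[
\exp\big(\pi(E_{m-1,m}-E_{m,m-1})\big)=\diag(1,\dots,1,-1,-1).
\]
Conjugation by this matrix changes the sign of $E_{mi}$ for $i\le m-2$. Therefore $E_{mi}\in\Lie$ for all $i<m$.

It remains to check that $N,E_{m1},\dots,E_{m,m-1}$ generate $\gsl_m(\R)$. This is clear for $m=2$. For $m\ge3$, the Lie algebra they generate contains $E_{m-1,m}$ by \eqref{eq:bracket}. Hence it contains $N-E_{m-1,m}$ and $[E_{m-1,m},E_{mi}]=E_{m-1,i}$ for $i\le m-2$. By induction it contains $\gsl_{m-1}(\R)$, placed in the upper left corner. So it contains all $E_{i,i+1}$ and $E_{i+1,i}$, and these generate $\gsl_m(\R)$.
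\end{proof}

\begin{proposition}\label{prop:D}
Let $m\ge2$ and $0\le j\le m$, or let $m=1$ and $j=0$. Then there is an expression \eqref{eq:D} such that $\dim\{y\in L^2:Dy=0\}=j$.
\end{proposition}

\begin{proof}
By Corollary~\ref{cor:approx}, it suffices to find admissible measures, with $\mu_m=0$, for which exactly $j$ linearly independent solutions of \eqref{eq:comp} have $y=U_1\in L^2$. For $j=0$ we take all measures to be zero, so that every $y$ is a polynomial.

Let $0<j<m$. By Lemma~\ref{lem:dense}, some $M=\Phi(L)\in\Gamma$ has $j$ eigenvalues inside and $m-j$ eigenvalues outside the unit circle. Extend the corresponding measures periodically from $[0,L)$ to $\R_+$. The map $U(0)\mapsto y|_{(0,L)}$ is injective, since $U_i=y^{(i-1)}$ between the atoms. Hence $\|y\|_{L^2(kL,kL+L)}$ is comparable to $|M^kU(0)|$, uniformly in $k$. So $y\in L^2$ if and only if $U(0)$ lies in the $j$-dimensional stable subspace of $M$.

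For $j=m$ we use a change of scale. Put $\Delta=\diag(1,2^{-1},\dots,2^{1-m})$ and $\theta=(\det\Delta)^{1/m}<1$. Since $\theta\Delta^{-1}\in\SL_m(\R)$, there is $M=\Phi(L)\in\Gamma$ with
\[
\rho:=\|\Delta M\|<1.
\]
For $k\ge0$, define a model system of the form \eqref{eq:comp} on $[0,2^{k+1}\pi+L)$ as follows. On $[0,2^{k+1}\pi)$ it is $V'=\Omega V$, with $\Omega$ from \eqref{eq:Omega}. On the remaining interval it carries the measures which produce $M$. Since $e^{2\pi\Omega}=I$, its transfer matrix is $M$, and its fundamental matrix is bounded uniformly in $k$.

Let $a_0=0$ and $a_{k+1}=a_k+2\pi+2^{-k}L$. We have $\Delta^kN\Delta^{-k}=2^kN$, and $\Delta^kE_{mi}\Delta^{-k}$ is a positive multiple of $E_{mi}$. Therefore the substitution
\[
V(t)=\Delta^kU(a_k+2^{-k}t)
\]
turns the $k$-th model system into a system \eqref{eq:comp} with admissible measures on $[a_k,a_{k+1})$. These intervals cover $\R_+$. Every solution of the resulting system satisfies
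\[
\Delta^{k+1}U(a_{k+1})=(\Delta M)\,\Delta^kU(a_k).
\]
As $\Delta$ does not change the first component, $|y|\le C\rho^k|U(0)|$ on $[a_k,a_{k+1})$. The lengths of these intervals are bounded, and so $y\in L^2$.
\end{proof}

\begin{remark}
If the $b_j$ are constant, then the characteristic polynomial of $D$ has no zeros in $(-\infty,0]$, and the sum of its zeros is positive. The number of square integrable solutions is then even and less than $m$. This is the pattern seen in \eqref{eq:sch}.
\end{remark}

\section{Operators with prescribed deficiency indices}\label{sec:range}

We write $\partial=d/dx$ and denote by $D^+$ the formal adjoint of $D$. Factorizations of the form $D^+PD$ are classical in the theory of disconjugate equations (see \cite{cop}). We need the following fact about their coefficients.

\begin{lemma}\label{lem:pos}
Let $D$ be as in \eqref{eq:D} and let $g$ be continuous on $\R_+$. There is an entire function $P$, positive on $\R_+$, such that
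\[
D^+PD=\sum_{k=0}^m(-1)^k\partial^kq_k\partial^k,\qquad q_m=P,\qquad q_0,\dots,q_m\ge g.
\]
\end{lemma}

\begin{proof}
Let $i<j$. Writing $s^{j-i}+t^{j-i}$ as a polynomial in $s+t$ and $st$, and using the Leibniz rule, we find constants $c_{ijk}$ such that
\be\label{eq:newton}
2y^{(i)}y^{(j)}=\sum_{i\le k\le(i+j)/2}c_{ijk}\,\partial^{i+j-2k}\big(y^{(k)}\big)^2,\qquad c_{iji}=1.
\ee
Insert this into $\int P(Dy)^2dx$ for real $y\in C_c^\infty(0,\infty)$ and integrate by parts. The sign $(-1)^{i+j}$ coming from \eqref{eq:D} cancels the one coming from the integrations by parts. Thus $D^+PD$ has the stated form with
\be\label{eq:qk}
q_k=Pb_k^2+\sum_{\substack{i\le k<j\le m\\ i+j\ge2k}}c_{ijk}\,(Pb_ib_j)^{(i+j-2k)}.
\ee
In particular, $q_m=P$. In the sum we have $i+j-2k\le m-k$, with equality only for $i=k$ and $j=m$. Hence there is a continuous function $h\ge0$, independent of $P$, such that
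\[
q_k\ge b_kP^{(m-k)}-h\sum_{r<m-k}|P^{(r)}|,\qquad 0\le k<m.
\]

Choose a continuous function $\Lambda\ge\max(1,g)$ with $b_k\Lambda\ge mh+1$ for all $k$. If the constant $c$ is large and the integers $n_l$ increase fast enough, then $\psi(x)=c+\sum_{l\ge1}(x/l)^{n_l}$ is entire and $\psi\ge\Lambda$ on $\R_+$. The function $\phi(x)=\psi(x)+\int_0^x\psi\,dt$ has nonnegative Taylor coefficients and satisfies $\phi,\phi'\ge\Lambda$ on $\R_+$. Put $P=e^\phi$. All derivatives of $P$ are nonnegative on $\R_+$, and
\[
P^{(r+1)}=(\phi'P)^{(r)}\ge\Lambda P^{(r)}\ge P^{(r)},\qquad r\ge0.
\]
Therefore $q_k\ge(b_k\Lambda-mh)P^{(m-k-1)}\ge P\ge g$ for $k<m$.
\end{proof}

We can now state our main result.

\begin{theorem}\label{th:main}
Let $n\ge2$ and $n\le d\le2n$. There are entire functions $p_0,\dots,p_n$, strictly positive on $\R_+$, such that the expression \eqref{eq:tau} has $d(\tau)=d$. If $d\le2n-1$, then one can take $p_n\equiv1$.
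\end{theorem}

\begin{proof}
The case $n=2$, $d=3$ is Theorem~\ref{th:three}, and we exclude it from now on. In the other cases it suffices to find smooth coefficients with $p_0,\dots,p_{n-1}\ge1$ and an entire $p_n$. Indeed, apply Corollary~\ref{cor:approx} to \eqref{eq:ham} with the measures $(p_0-1)dx$, $p_1dx,\dots,p_{n-1}dx$, the remaining terms being included in $A$. This makes the lower coefficients entire and positive, leaves $p_n$ unchanged and preserves $p_0\ge1$. By \eqref{eq:count}, it also preserves $d(\tau)$.

Let $D$ be as in \eqref{eq:D}, and let $\ker D$ be the space of all solutions of $Du=0$. On this finite dimensional space every $L^2(l,l+1)$-norm is equivalent to the $L^2(0,1)$-norm. Hence there is a continuous function $g_D\ge1$ such that
\be\label{eq:gD}
\int_0^\infty g_D|u|^2dx=\infty\qquad\text{for all }u\in\ker D\setminus\{0\}.
\ee

\emph{The case $d=2n$.} By Proposition~\ref{prop:D}, there is $D$ of order $n$ with $\ker D\subset L^2$. Put $\tau=D^+PD$, where $P$ is given by Lemma~\ref{lem:pos} for $g=g_D$. By Lemma~\ref{lem:count}~(i), the equation $\tau y=0$ has an $n$-dimensional space $\mathcal F\subset\gH$ of solutions. By \eqref{eq:gD}, $\mathcal F\cap\ker D=\{0\}$. Hence $\mathcal F\oplus\ker D$ is a $2n$-dimensional space of square integrable solutions, and $d(\tau)=2n$.

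\emph{The case $d\le2n-1$.} By Proposition~\ref{prop:D}, there is $D$ of order $n-1$ with $\dim(\ker D\cap L^2)=d-n$. Consider
\be\label{eq:monic}
\tau=D^+(-\partial^2+P)D=(\partial D)^+(\partial D)+D^+PD.
\ee
By \eqref{eq:newton}, the first summand on the right has the form \eqref{eq:tau}. Its leading coefficient is $1$, and its other coefficients are real and independent of $P$. Fix nonnegative functions $\chi_l\in C_c^\infty(l,l+1)$, $l\ge1$, with integral one. Applying Lemma~\ref{lem:pos} with a sufficiently large $g$, we obtain $P$ such that the coefficients of \eqref{eq:monic} satisfy $p_n=1$ and $p_0,\dots,p_{n-1}\ge g_D$, and such that
\be\label{eq:Plarge}
P\ge2l\,\|D^+\chi_l\|\quad\text{on }[l-1,l],\qquad l\ge1.
\ee

Let $w$ solve $w''=Pw$ with $w(0)=1$ and $w'(0)=0$. Then $w\ge1$ is increasing, and $w(l)\ge l\|D^+\chi_l\|$ by \eqref{eq:Plarge}. The equation $Dy=w$ has no solution in $L^2$. Indeed, such a solution would satisfy
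\[
w(l)\le\int w\chi_l\,dx=\int y\,D^+\chi_l\,dx\le\|y\|\,\frac{w(l)}l
\]
for all $l\ge1$, which is impossible.

Let $\mathcal K=\{y:Dy\in\C w\}$. This is an $n$-dimensional space of solutions of $\tau y=0$, and we have just shown that $\mathcal K\cap L^2=\ker D\cap L^2$. Let $\mathcal F\subset\gH$ again be an $n$-dimensional space of solutions of $\tau y=0$. Then $\mathcal F\cap\mathcal K\subset\ker D$, so $\mathcal F\cap\mathcal K=\{0\}$ by \eqref{eq:gD}. Hence $\mathcal F\oplus\mathcal K$ is the space of all solutions. Its intersection with $L^2$ is $\mathcal F\oplus(\ker D\cap L^2)$, which has dimension $d$. Now \eqref{eq:count} completes the proof.
\end{proof}

\begin{example}[A fourth order expression in the limit-circle case]\label{ex:lc}
On $[2,\infty)$ put $b(x)=x^6-3x^{-2}$, $P(x)=e^{x^8}$ and $D=\partial^2-x^{-1}\partial+b$. By \eqref{eq:qk}, the coefficients of $\tau=D^+PD$ are
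\[
p_2=P,\qquad p_1=6(x^6+x^{-2})P,\qquad p_0=Pb^2+(Pb/x)'+(Pb)''\ge P.
\]
The space $\ker D$ is spanned by $x^{-1}\cos(x^4/4)$ and $x^{-1}\sin(x^4/4)$. It lies in $L^2(2,\infty)$ and meets $\gH$ only in zero. Together with the two solutions from Lemma~\ref{lem:count}~(i), this gives $d(\tau)=4$.
\end{example}

\begin{remark}
Expressions satisfying \eqref{eq:pos} with $d(\tau)$ as in \eqref{eq:sch} were constructed by Schultze \cite{sch}, extending Kauffman's example \cite{kau}. Theorem~\ref{th:main} adds all odd values of $d-n$ and the value $d=2n$, and it shows that a constant leading coefficient suffices for $d<2n$.
\end{remark}

\section{Absence of the limit-circle case}\label{sec:nolc}

It remains to show that the value $2n$ is impossible for $p_n\equiv1$. This requires only a weak condition on $p_n$ and none on the size of the other coefficients.

\begin{theorem}\label{th:nolc}
Assume Hypothesis~\ref{hyp}. Suppose that there are a constant $\kappa$ and infinitely many disjoint intervals $\mathcal I\subset\R_+$ of length one such that
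\be\label{eq:ratio}
\sup_{\mathcal I}p_n\le\kappa\inf_{\mathcal I}p_n.
\ee
Then $d(\tau)\le2n-1$.
\end{theorem}

\begin{proof}
We may assume that $p_0\ge1$. Below, $c$ and $C$ denote positive constants which depend only on $n$ and $\kappa$. By scaling,
\be\label{eq:poly}
\int_0^\ell\Big|\sum_{i=0}^{n-1}\xi_i\frac{t^i}{i!}\Big|^2dt\ge c\,\ell^{2n-1}\sum_{i=0}^{n-1}|\xi_i|^2,\qquad0<\ell\le1.
\ee

Let $(\bY,\bZ)$ be the $n\times n$ matrix solution of \eqref{eq:ham} with $\bY(0)=\bZ(0)=I$, and let $y_1,\dots,y_n$ be the entries of the first row of $\bY$. Since
\[
(\bY^\top\bZ)'=\bY^\top Q\bY+p_n^{-1}\bZ^\top E_{nn}\bZ,
\]
the matrix $\bY^\top\bZ$ is symmetric and at least $I$. Hence $\bY$ is invertible, and $S=\bZ\bY^{-1}$ is symmetric and positive definite. With $W=\det\bY$ we have
\be\label{eq:ric}
S'=Q-N^\top S-SN-p_n^{-1}SE_{nn}S,\qquad W'/W=S_{nn}/p_n.
\ee
In particular, $W\ge1$ is increasing. We shall prove that
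\be\label{eq:goal}
\max_i\|y_i\|_{L^2(\mathcal I)}\ge c
\ee
for every interval $\mathcal I=[a,a+1]$ satisfying \eqref{eq:ratio}. Then one of the $y_i$ is not in $L^2$, and the theorem follows from \eqref{eq:count}.

We first bound $S$ in terms of the growth of $W$, using the usual comparison argument for Riccati equations (cf.\ \cite{cop}). Fix $x$. The solution of \eqref{eq:ham} with $Q$ replaced by zero and with initial data $(I,S(x))$ at $x$ is
\[
\bY_0(t)=e^{(t-x)N}\big(I+\Sigma(t)S(x)\big),\qquad\bZ_0(t)=e^{-(t-x)N^\top}S(x),
\]
where
\[
\Sigma(t)=\int_x^te^{-(s-x)N}E_{nn}e^{-(s-x)N^\top}\frac{ds}{p_n(s)}.
\]
For $t\ge x$ we have $\Sigma(t)\ge0$, so $\bY_0(t)$ is invertible. The matrix $S_0=\bZ_0\bY_0^{-1}$ is symmetric, and the pair $S_0$, $\det\bY_0$ satisfies \eqref{eq:ric} with $Q=0$. The difference $\Theta=S-S_0$ vanishes at $x$ and solves
\[
\Theta'=Q-K^\top\Theta-\Theta K,\qquad K=N+\frac1{2p_n}E_{nn}(S+S_0).
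\]
Since $Q\ge0$, variation of constants gives $\Theta(t)\ge0$ for $t\ge x$. By the second relation in \eqref{eq:ric},
\[
\frac{W(x+\ell)}{W(x)}\ge\det\bY_0(x+\ell)\ge1+\operatorname{tr}\big(\Sigma(x+\ell)S(x)\big).
\]
If $[x,x+\ell]\subset\mathcal I$, then $\Sigma(x+\ell)\ge c\,\ell^{2n-1}p_n(x)^{-1}I$ by \eqref{eq:poly} and \eqref{eq:ratio}. For such $x$ and $\ell$ we conclude that
\be\label{eq:Sbound}
W(x+\ell)\le2W(x)\quad\text{implies}\quad\|S(x)\|\le C\ell^{1-2n}p_n(x).
\ee

Next we select an interval on which $W$ grows slowly, as in Borel's growth lemma. Put $\ell_k=\frac14(k+1)^{-2}$, $x_0=a$ and $x_{k+1}=x_k+2\ell_k$. All these points lie in $\mathcal I$, where $W$ is bounded. Hence there is a smallest $k$ with $W(x_{k+1})\le2W(x_k)$, and for this $k$ we have $W(x_k)\ge2^k$. By \eqref{eq:Sbound},
\[
\|S\|/p_n\le M:=C\ell_k^{1-2n}\quad\text{on }[x_k,x_k+\ell_k],
\]
and we may assume that $M\ge1/\ell_k$.

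By Hadamard's inequality, some column $Y$ of $\bY$ satisfies $|Y(x_k)|\ge2^{k/n}$. Let $y_i$ be its first entry, and let $0<\delta\le1/M$. Since $Y'=(N+p_n^{-1}E_{nn}S)Y$, on $[x_k,x_k+\delta]$ we have
\[
|Y|\le e^2|Y(x_k)|,\qquad|y_i^{(n)}|\le e^2M|Y(x_k)|.
\]
Taylor's formula at $x_k$ and \eqref{eq:poly} now give
\[
\|y_i\|_{L^2(x_k,x_k+\delta)}\ge(c-e^2M\delta)\,\delta^{n-1/2}\,|Y(x_k)|.
\]
Taking for $\delta$ a small fixed multiple of $1/M$, we arrive at
\[
\|y_i\|_{L^2(\mathcal I)}\ge c\,M^{1/2-n}\,2^{k/n}\ge c\,(k+1)^{-(2n-1)^2}\,2^{k/n}.
\]
The right-hand side has a positive lower bound independent of $k$. This proves \eqref{eq:goal}.
\end{proof}

Theorems~\ref{th:main} and~\ref{th:nolc} together yield \eqref{eq:answer}.

\begin{corollary}\label{cor:final}
Let $n\ge2$. The deficiency indices of the expressions \eqref{eq:tau} satisfying Hypothesis~\ref{hyp} take precisely the values $n,\dots,2n$. Under the additional condition $p_n\equiv1$, they take precisely the values $n,\dots,2n-1$.
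\end{corollary}

\begin{remark}
Condition \eqref{eq:ratio} holds for $p_n(x)=(1+x)^ae^{bx}$ with any real $a$ and $b$. Hence the limit-circle case cannot be found among expressions whose leading coefficient is a power or an exponential. Example~\ref{ex:lc} shows that \eqref{eq:ratio} cannot be omitted.
\end{remark}

\end{document}
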